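\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont,hyperref}

\title[The Stable Cohomology of the Twin Prime Variety]{The Stable Cohomology of the Twin Prime Variety via Factorizable Nearby Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathds{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
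\newcommand{\bm}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
For distinct complex numbers $c_1,\ldots,c_k$, let $V_n$ be the variety of monic polynomials $f$ of degree $n$ together with an ordering of the roots of each $f-c_i$. This is the variety underlying the Hardy--Littlewood prime $k$-tuple problem for polynomials. We compute its rational cohomology ring, with the action of $S_n^k$, in a range of degrees linear in $n$: it is the Orlik--Solomon algebra of a complete multipartite graph modulo explicit trace relations. As a corollary, the cohomology is representation stable, and the traces of $n$-cycles on it are, up to sign, the coefficients of the Hardy--Littlewood singular series. We also prove an integral homological stability theorem for spaces of simultaneous factorizations of the $f-c_i$, with the optimal slope when $k=2$.
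\end{abstract}

\maketitle

\section{Introduction}

Many counting problems of analytic number theory, once transferred to $\FF_q[t]$, ask for the number of points on a sequence of varieties. One expects the predicted main term to reflect a theorem of topology: the cohomology of these varieties should stabilize, and the stable cohomology should account for the predicted constant. This point of view is developed in Ellenberg's lectures \cite{Ell} and by Church, Ellenberg and Farb in \cite{CEF}. For twin primes, the variety in question is
\[
(t-x_1)\cdots(t-x_n)-(t-y_1)\cdots(t-y_n)=1 .
\]
Bary-Soroker and Stix \cite{BS} took up the problem of determining its cohomology as a representation, and carried out the computation for $n\le 3$. In this paper, we will determine the stable cohomology of this variety over $\CC$, and of its analogue for prime $k$-tuples.

More precisely, fix $k\ge 2$ and distinct numbers $c_1,\ldots,c_k\in\CC$. Let $X_n\cong\CC^n$ be the space of monic polynomials of degree $n$, and for $n\geq 1$ put
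\[
V_n=\Big\{(f,(z_{ia}))\in X_n\times\CC^{kn}\ :\ f-c_i=\prod_{a=1}^n(t-z_{ia})\text{ for }1\le i\le k\Big\}.
\]
This is an affine variety of dimension $n$ with an action of $G_n=S_n^k$. Since the $f-c_i$ are pairwise coprime, $V_n$ embeds in the $kn$-dimensional hyperplane arrangement complement
\[
P_n=\{(z_{ia})\in\CC^{kn}\ :\ z_{ia}\ne z_{i'a'}\text{ whenever }i\ne i'\}.
\]
We call a pair $v=(i,a)$ a \emph{vertex in part $i$}. The ring $H^*(P_n;\QQ)$ is the Orlik--Solomon algebra of the complete $k$-partite graph on these vertices. It is generated by the classes $\omega_{v,v'}$ of $\frac{1}{2\pi\sqrt{-1}}d\log(z_v-z_{v'})$, for $v,v'$ in different parts. Let $I_n$ be the ideal generated by the \emph{traces}
\begin{equation}\label{trace}
\sum_{a=1}^n\omega_{(i,a),v_1}\cdots\omega_{(i,a),v_s},\qquad s\ge1,\quad v_1,\ldots,v_s\text{ not in part }i.
\end{equation}
To fix notation, set $\kappa=1$ if $k=2$ and $\kappa=2$ if $k\ge3$. We say $(n,j)$ is in the \emph{stable range} if $n\ge 2j+\kappa(j+1)$. This means $n\ge 3j+1$ for $k=2$, and $n\ge4j+2$ otherwise. We prove:

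\begin{theorem}\label{main}
In the stable range, restriction induces an isomorphism
\[
\big(H^*(P_n;\QQ)/I_n\big)^j\ \cong\ H^j(V_n;\QQ).
\]
\end{theorem}

The theorem determines the action of $G_n$. For $\bm=(m_1,\ldots,m_k)$, define $P_\bm$ in the same way as $P_n$, but with $m_i$ vertices in part $i$. Let $\Theta^j_\bm\subset H^j(P_\bm;\QQ)$ be the span of the monomials in the $\omega_{v,v'}$ which involve every vertex. For a $k$-tuple $\nu=(\nu^1,\ldots,\nu^k)$ of partitions of sizes $m_1,\ldots,m_k$, let $d^j_\nu$ be the multiplicity in $\Theta^j_\bm$ of the corresponding irreducible representation of $\prod_iS_{m_i}$. It vanishes unless all $m_i\le j$. Finally, let $\nu[n]$ be the irreducible representation of $G_n$ given by the partitions $(n-m_i,\nu^i_1,\nu^i_2,\ldots)$.

\begin{corollary}\label{repstab}
In the stable range, $H^j(V_n;\QQ)\cong\bigoplus_\nu\nu[n]^{\oplus d^j_\nu}$. In particular, the multiplicities are independent of $n$ and of $c_1,\ldots,c_k$.
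\end{corollary}

\begin{remark}
\begin{enumerate}
\item For $s=1$, the relation \eqref{trace} expresses that $\prod_a(z_{v_1}-z_{ia})=f(z_{v_1})-c_i$ is constant on $V_n$. The relations with $s>1$ are higher analogues of this, in the manner of Weil reciprocity.
\item Our results concern complex varieties and constant shifts. They do not by themselves give an asymptotic formula over a fixed finite field.
\end{enumerate}
\end{remark}

The following case will serve as a running example:

\begin{example}\label{runex}
Let $k=2$ and $(c_1,c_2)=(0,1)$, so that $V_n$ is the twin prime variety. For $n=2$ the equations are $y_2=x_1+x_2-y_1$ and $(x_1-y_1)(x_2-y_1)=1$. Thus $V_2\cong\CC\times\CC^\times$, and both factors of $G_2$ act on $H^1(V_2;\QQ)$ by the sign character.
\end{example}

Theorem \ref{main} rests on two further results. The first holds for all $n$, and says that representations far from the trivial one do not occur in low degree.

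\begin{theorem}\label{depth}
If the irreducible representation of $G_n$ given by partitions $(\lambda^1,\ldots,\lambda^k)$ occurs in $H^j(V_n;\QQ)$, then $\lambda^i_1\ge n-2j$ for every $i$.
\end{theorem}

For instance, the sign character, which corresponds to the M\"obius function, does not occur in degrees below $(n-1)/2$.

The second result is integral, and concerns the spaces underlying the additive divisor problem. Fix $r\ge0$. A \emph{degree vector of size $n$} is an array $\ba=(a_{il})$ of non-negative integers, $1\le i\le k$ and $0\le l\le r$, with $\sum_la_{il}=n$ for each $i$. For $n\ge1$ put
\begin{align*}
V_\ba&=\big\{(f,(f_{il}))\ :\ f\in X_n,\ f_{il}\in X_{a_{il}},\ f-c_i=f_{i0}f_{i1}\cdots f_{ir}\big\},\\
Q_\ba&=\big\{(f_{il})_{l\ge1}\ :\ f_{il}\in X_{a_{il}},\ \gcd(f_{il},f_{i'l'})=1\text{ whenever }i\ne i'\big\},
\end{align*}
and let $\rho\colon V_\ba\to Q_\ba$ forget $f$ and the $f_{i0}$.

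\begin{theorem}\label{integral}
The map $\rho_*\colon H_j(V_\ba;\ZZ)\to H_j(Q_\ba;\ZZ)$ is surjective if $a_{i0}\ge\kappa j$ for all $i$, and bijective if $a_{i0}\ge\kappa(j+1)$ for all $i$.
\end{theorem}

Finally, we recover the Hardy--Littlewood constant. Irreducible polynomials are those whose roots are permuted by Frobenius in a single cycle. So let $\chi_j$ be the trace of a $k$-tuple of $n$-cycles on $H^j(V_n;\QQ)$, for $(n,j)$ in the stable range. Let $\pi_d(q)$ be the polynomial in $q$ counting monic irreducible polynomials of degree $d$ over $\FF_q$.

\begin{corollary}\label{singular}
The number $\chi_j$ is independent of $n$, and in $\QQ[[u]]$ we have
\[
\sum_{j\ge0}(-1)^j\chi_ju^j=\prod_{d\ge1}\left(\frac{1-ku^d}{(1-u^d)^k}\right)^{\pi_d(1/u)} .
\]
At $u=1/q$ with $q>k$, the series converges to the singular series $\prod_{\mathfrak p}\frac{1-k|\mathfrak p|^{-1}}{(1-|\mathfrak p|^{-1})^k}$ for $k$ distinct constant shifts in $\FF_q[t]$.
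\end{corollary}

We will begin by degenerating the shifts $c_i$ to zero. The nearby cycles of this degeneration form a perverse sheaf on $X_n$ whose cohomology is that of $V_n$, and which factorizes when the roots of $f$ are separated into clusters. Stacking clusters vertically then produces an algebra $A$ whose $\Tor$ groups are the cohomology groups of interest. The special fibre produces a subalgebra $B$ whose $\Tor$ groups are known. By separating clusters horizontally, we show that $A$ is free over $B$, and this gives Theorems \ref{depth} and \ref{integral}. Theorem \ref{main} and its corollaries follow by comparing invariants of Young subgroups.

\subsection{Related Work}

On the arithmetic side, Sawin and Shusterman \cite{SS} proved the twin prime asymptotic over $\FF_q[t]$ when $q$ is a sufficiently large power of an odd prime, and Gorodetsky and Sawin \cite{GS} obtained lower order terms as $q\to\infty$. Recently Gou, Wang and Xu \cite{GWX} proved the prime pair asymptotic for all odd $q>10^{200}$. One of their inputs is the vanishing, in a linear range, of the homology of a discriminant complement with a sign local system. They work in positive characteristic and allow arbitrary shifts, which we do not. On the other hand, Theorem \ref{depth} treats every irreducible representation and every $k$. As far as we know, the stable cohomology of $V_n$ has not been determined before, even for $k=2$. Vanishing cycles were applied to the related varieties of polynomials in a short interval by Sawin \cite{Saw}.

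The passage from factorizable perverse sheaves on the spaces $X_n$ to braided bialgebras, including the appearance of the bar complex from the imaginary parts of the roots, is due to Kapranov and Schechtman \cite{KapS}; see also \cite{BFS} and \cite{ETW}. We prove the part of their dictionary that we need, since we work over any field and our factorization is twisted by monodromy. The freeness argument is that of Milnor and Moore \cite{MM}. The idea of deducing stability from a vanishing line for bar homology, by comparison with a simpler algebra, comes from \cite{GKRW} and \cite{MPPRW}, and Theorem \ref{depth} is analogous to the uniform twisted stability of the latter paper. Spaces of coprime polynomials such as $Q_\ba$ were compared with double loop spaces by Segal \cite{Seg}, Guest \cite{Gue} and Kallel \cite{Kal}.

\section{Spaces of Factorizations and their Nearby Cycles}

Throughout, $\kk$ is an arbitrary field, and sheaves are sheaves of $\kk$-vector spaces in the classical topology. We use the following standard facts, for which see \cite{Dim} and \cite{KasS}.

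\begin{enumerate}
\item[(F1)] If $Z$ is a local complete intersection of pure dimension $d$, then $\kk_Z[d]$ is perverse. Pushforward along a finite map preserves perversity.
\item[(F2)] Let $Y$ be a complex manifold, and $\cF$ a constructible complex defined near $Y\times\{0\}$ in $Y\times\CC$. There is a triangle $\cF|_{Y\times 0}\to\psi\cF\to\phi\cF$ of nearby and vanishing cycles, and the stalks of $\psi\cF$ are the cohomology of the Milnor fibres. If $\cF[d+1]$ is perverse, so are $\psi\cF[d]$ and $\phi\cF[d]$. These functors commute with finite pushforward and with pullback along submersions $Y'\to Y$. If $\cF_1,\cF_2$ are pulled back to $Y_1\times Y_2\times\CC$ from $Y_1\times\CC$ and $Y_2\times\CC$, the cup product $\psi\cF_1\otimes\psi\cF_2\to\psi(\cF_1\otimes\cF_2)$ is an isomorphism.
\item[(F3)] If $\Lambda$ is a vector space or an interval, pullback along $Y\times\Lambda\to Y$ is fully faithful. Its essential image consists of the complexes whose cohomology sheaves are constant on the fibres.
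\end{enumerate}

We identify $X_n$ with $\Sym^n\CC$, so that $X_0$ is a point. For $U\subset\CC$ open, $X_n(U)$ denotes the set of polynomials with all roots in $U$. We stratify $X_n$ by the multiplicities of the roots, and call a complex \emph{stratified} if its cohomology sheaves are local systems on the strata. Near $\prod_l(t-z_l)^{m_l}$, the stratified space $X_n$ is the product of its stratum with a neighbourhood of $(t^{m_l})_l$ in $\prod_lX^0_{m_l}$, where $X_m^0\subset X_m$ consists of the polynomials whose roots sum to zero. Hence the $!$-restriction of a stratified complex to a stratum has locally constant cohomology. By (F3), cohomology with coefficients in a stratified complex is invariant under stratum preserving homotopies, in particular under those induced by isotopies of embeddings of $\CC$.

Let $W=\kk^{r+1}$, with basis indexed by the \emph{colours} $0,\ldots,r$. With $p\colon\CC^n\to X_n$ the quotient map, put
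\[
K_n=(p_*\kk\otimes W^{\otimes n})^{S_n}.
\]
This is the direct sum, over $a_0+\cdots+a_r=n$, of the pushforwards of $\kk$ along the multiplication maps $X_{a_0}\times\cdots\times X_{a_r}\to X_n$. In other words, its sections are locally constant functions of a colouring of the roots. This description shows that $K_n$ is compatible with local changes of the coordinate $t$, and that it takes disjoint unions of divisors to tensor products.

Let $\eps$ be the coordinate on $\CC$, and let $\delta_i\colon X_n\times\CC\to X_n$ send $(f,\eps)$ to $f-\eps c_i$. Define
\[
\cK_n=\bigotimes_{i=1}^k\delta_i^*K_n,\qquad\cS_n=\cK_n|_{\eps=0},\qquad\Psi_n=\psi\cK_n,\qquad\Phi_n=\phi\cK_n,
\]
with the convention $\cK_0=\kk$. Then $\cK_n=\bigoplus_\ba\cK_\ba$, summed over degree vectors of size $n$, where $\cK_\ba$ is the pushforward of the constant sheaf on
\[
\cV_\ba=\{(f,\eps,(f_{il}))\ :\ f-\eps c_i=f_{i0}\cdots f_{ir}\text{ for all }i\}.
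\]
Everything we construct from $\cK_n$ is accordingly graded by degree vectors, and a subscript $\ba$ will denote the corresponding summand. The group $GL(W)^k$ acts on $\cK_n$, and this grading is the weight grading.

\begin{lemma}\label{perv}
The complexes $\cS_n[n]$, $\Psi_n[n]$ and $\Phi_n[n]$ are perverse. We have $\Phi_1=0$. If $k=2$, and $\ba$ has size $n$ and satisfies $a_{i0}=n$ for some $i$, then $\Phi_\ba=0$.
\end{lemma}

\begin{proof}
The variety $\cV_\ba$ is cut out by $kn$ equations in $kn+n+1$ variables, and is finite over $X_n\times\CC$. So it is a complete intersection of dimension $n+1$. Likewise its fibre over $\eps=0$ is a complete intersection of dimension $n$. Now apply (F1) and (F2). If $n=1$, then $\cV_\ba=X_1\times\CC$. If $k=2$ and, say, $a_{20}=n$, then $\cV_\ba=\prod_lX_{a_{1l}}\times\CC$. In both cases $\eps$ is a submersion, so there are no vanishing cycles.
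\end{proof}

Suppose $f=f_1f_2$ with $f_1,f_2$ coprime. Near the roots of $f_1$, the equation $f=\eps c_i$ reads $f_1=\eps c_i/f_2$. To factorize $\Psi_n$, we must therefore show that multiplying all the shifts by a unit does not change the nearby cycles.

\begin{definition}
A \emph{twisting datum} of degree $n$ consists of a complex manifold $Y$, a holomorphic submersion $Y\to X_n$, written $y\mapsto f_y$, and a holomorphic function $w(y,t)$ on a neighbourhood of $\{f_y(t)=0\}$ in $Y\times\CC$.
\end{definition}

For $(y,\eps)$ near $Y\times\{0\}$, the function $f_y-\eps c_ie^{w(y,\cdot)}$ has $n$ zeros close to those of $f_y$. These define holomorphic maps $\delta_i^w$ to $X_n$. Put $\cK^w=\bigotimes_i(\delta_i^w)^*K_n$ and $\Psi^w=\psi\cK^w$. The complex $\Psi^w$ receives a map from the pullback of $\cS_n$, and $\Psi^0$ is the pullback of $\Psi_n$.

\begin{lemma}\label{normal}
Let $w$ depend holomorphically on an additional parameter $s$ in a complex manifold $\Lambda$, so that $\Psi^w$ is a complex on $Y\times\Lambda$. Its cohomology sheaves are locally constant over each stratum of $X_n$, and its formation commutes with restriction to $Y\times\Lambda'$ for any submanifold $\Lambda'\subset\Lambda$.
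\end{lemma}

\begin{proof}
We work near a point $(y_0,s_0)$ with $f_{y_0}=\prod_l(t-z_l)^{m_l}$. By Levinson's preparation theorem \cite{Lev}, or equivalently by versality of the standard unfolding of $\zeta^m$, there is a local coordinate $\zeta_l$ near $t=z_l$, depending holomorphically on $(y,s)$, such that
\[
f_y(t)e^{-w(y,s,t)}=\theta_l(y,s)(\zeta_l),\qquad\theta_l(y,s)\in X^0_{m_l},\quad\theta_l(y_0,s_0)=\zeta^{m_l},
\]
with $\theta_l$ holomorphic. This coordinate identifies the zeros of $f_y-\eps c_ie^w$ near $z_l$ with the roots of $\theta_l-\eps c_i$. Hence $\cK^w$ is locally the pullback of $\bigotimes_l\cK_{m_l}$ along $\theta\times\mathrm{id}_\CC$, where $\theta=(\theta_l)_l$.

Differentiating at $(y_0,s_0)$ in a direction tangent to $Y$ gives
\begin{equation}\label{diff}
\dot\theta_l(\zeta_l)\equiv\dot f\,e^{-w}\pmod{\zeta_l^{m_l-1}}.
\end{equation}
Here $\dot\theta_l$ has degree at most $m_l-2$, while $\dot f$ is an arbitrary polynomial of degree less than $n$. By the Chinese remainder theorem, $\theta$ restricts to a submersion on $Y\times\{s_0\}$. So near $(y_0,s_0)$ it is a submersion on $Y\times\Lambda'$ for every submanifold $\Lambda'$ through $s_0$. By (F2), the nearby cycles on $Y\times\Lambda$ and on $Y\times\Lambda'$ are pulled back along $\theta$ from the same complex on $\prod_lX^0_{m_l}$. This proves the second claim.

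If $f_y$ is close to $f_{y_0}$ and lies in the same stratum, then $\theta_l(y,s)$ has a root of multiplicity $m_l$, and so equals $\zeta^{m_l}$. Thus $\theta$ is locally constant over this stratum, which proves the first claim.
\end{proof}

In particular $\cS_n$, $\Psi_n$ and $\Phi_n$ are stratified. Given two twisting data $w_0,w_1$ on the same $Y\to X_n$, apply the lemma to $w=(1-s)w_0+sw_1$ with $s\in\CC$. By (F3), $\Psi^w$ is pulled back from $Y$. Restricting to $s=0$ and $s=1$ gives a canonical isomorphism
\[
\gamma_{w_0,w_1}\colon\Psi^{w_0}\to\Psi^{w_1}.
\]
The same argument with $\Lambda=\CC^2$ shows $\gamma_{w_1,w_2}\gamma_{w_0,w_1}=\gamma_{w_0,w_2}$. By the full faithfulness in (F3), these isomorphisms commute with any morphism which is defined over $Y\times\Lambda$, such as the map from $\cS_n$ or a cup product.

Now let $U_1,\ldots,U_m\subset\CC$ be disjoint convex open sets, and consider the open subset $Y=\prod_lX_{n_l}(U_l)$ of $X_n$, on which $f=f_1\cdots f_m$. For each ordered pair $l\ne l'$, choose a branch of $\log(t-z)$ for $(t,z)\in U_l\times U_{l'}$. Summing over roots defines $\log f_{l'}(t)$ for $t\in U_l$. Then $f_l$ and $w_l=-\sum_{l'\ne l}\log f_{l'}$ form a twisting datum of degree $n_l$ on $Y$. On $U_l$ we have
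\[
f-\eps c_i=e^{-w_l}(f_l-\eps c_ie^{w_l}),
\]
so $\cK_n=\bigotimes_l\cK^{w_l}$ near $Y\times\{0\}$. The maps $\gamma_{0,w_l}$ and the cup product give a morphism
\begin{equation}\label{fact}
\Psi_{n_1}\boxtimes\cdots\boxtimes\Psi_{n_m}\longrightarrow\Psi^{w_1}\otimes\cdots\otimes\Psi^{w_m}\longrightarrow\Psi_n|_Y.
\end{equation}

\begin{proposition}\label{factor}
The morphism \eqref{fact} is an isomorphism, compatible with the evident isomorphism $\boxtimes_l\cS_{n_l}\cong\cS_n|_Y$. Moreover:
\begin{enumerate}
\item These isomorphisms are compatible with permuting the $U_l$, and with subdividing the $U_l$, provided the branches previously chosen are retained.
\item Changing the branch on $U_l\times U_{l'}$ changes \eqref{fact} by an automorphism of the factor $\Psi_{n_l}$. This automorphism is the identity if $n_{l'}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the construction in the proof of Lemma \ref{normal} to each $w_l$. By \eqref{diff}, the derivative of the map $\theta$ obtained for $w_l$ depends only on $\dot f_l$. So these $m$ maps together form a submersion, and the cup product is an isomorphism by (F2).

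Claim (1) holds because the cup product is associative and commutative and commutes with $\gamma$, and because $\gamma$ is transitive. For (2), the change of branch adds to $w_l$ a constant $c\in2\pi\sqrt{-1}\,n_{l'}\ZZ$. We have $\Psi^c=\Psi^0$ and $\Psi^{w_l+c}=\Psi^{w_l}$, and under these identifications $\gamma_{c,w_l+c}=\gamma_{0,w_l}$. Thus $\gamma_{0,w_l+c}=\gamma_{0,w_l}\gamma_{0,c}$, and $\gamma_{0,c}$ is the required automorphism.
\end{proof}

We finish this section by relating $\Psi_n$ to the spaces of the introduction. For $\eps\ne0$, the divisors $\delta_1^w,\ldots,\delta_k^w$ are pairwise disjoint. Recording their points of nonzero colour therefore gives a map to $Q_\ba$, and hence a homomorphism
\begin{equation}\label{fromQ}
H^j(Q_\ba;\kk)\to H^j(Y,\Psi^w_\ba).
\end{equation}
These homomorphisms are defined in families, so they commute with the isomorphisms $\gamma$.

\begin{lemma}\label{global}
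We have $H^j(X_n,\Psi_\ba)\cong H^j(V_\ba;\kk)$, and this identifies \eqref{fromQ} with $\rho^*$. We have $H^j(X_n,\cS_n)=0$ for $j>0$, while
\[
T_n:=H^0(X_n,\cS_n)=\big((W^{\otimes n})^{S_n}\big)^{\otimes k}
\]
is one dimensional in each degree vector of size $n$.
\end{lemma}

\begin{proof}
Rescaling the roots preserves the strata, so the cohomology of a stratified complex on $X_n$ is its stalk at $t^n$. This gives the claim for $\cS_n$. The stalk of $\Psi_\ba$ is the cohomology of the Milnor fibre of $\eps$ at the unique point of $\cV_\ba$ over $(t^n,0)$. Multiplying all roots by $s>0$ and $\eps$ by $s^n$ defines an action contracting $\cV_\ba$ to this point. It carries the Milnor fibre over a small $\eps>0$ to the intersection of $V_\ba$ with a large ball, which is homotopy equivalent to $V_\ba$. The corresponding rescaling of $Q_\ba$ is homotopic to the identity.
\end{proof}

When $\kk=\QQ$, we may apply the same argument to ordered roots before taking invariants. This gives a $GL(W)^k$-equivariant isomorphism
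\begin{equation}\label{schur}
H^j(X_n,\Psi_n)\cong\big(H^j(V_n;\QQ)\otimes(W^{\otimes n})^{\otimes k}\big)^{G_n}.
\end{equation}

\section{Construction of the algebra}

In this section, following the method of \cite{KapS}, we express the groups of Lemma \ref{global} as $\Tor$ groups. Whenever we apply Proposition \ref{factor} to horizontal strips, we use the principal branch of the logarithm.

Let $C_n=\{y_1\le\cdots\le y_n\}\subset\RR^n$, and let $\im\colon X_n\to C_n$ record the imaginary parts of the roots. The open faces $C_\alpha\cong\RR^m$ of $C_n$ are indexed by the compositions $\alpha=(n_1,\ldots,n_m)$ of $n$ into positive parts. Let $\cF$ be a stratified complex, and put $\cG=R\im_*\cF$. Homeomorphisms of $\CC$ which move only the imaginary coordinate show that the cohomology sheaves of $\cG$ are constant on faces. The costalk of $\cG$ at a point $y\in C_\alpha$ has cohomology
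\[
E_\alpha(\cF):=H^*_{\im^{-1}(y)}(X_n,\cF).
\]
The cohomology of $\cG$ with supports in the locally closed set $C_\alpha$ is $E_\alpha(\cF)[m]$. Filtering $C_n$ by the dimension of the faces thus gives a spectral sequence
\begin{equation}\label{cousin}
\bigoplus_{\alpha=(n_1,\ldots,n_m)}E_\alpha(\cF)[m]\ \Longrightarrow\ H^*(X_n,\cF).
\end{equation}
Choose disjoint strips around the $m$ horizontal lines determined by $y$. By excision and Proposition \ref{factor},
\begin{equation}\label{kunneth}
E_\alpha(\Psi_n)=E_{(n_1)}(\Psi_{n_1})\otimes\cdots\otimes E_{(n_m)}(\Psi_{n_m}),
\end{equation}
and similarly for $\cS_n$.

\begin{lemma}\label{pure}
The groups $E_\alpha(\cS_n)$ and $E_\alpha(\Psi_n)$ are concentrated in degree $n$, and the map $E_{(n)}(\cS_n)\to E_{(n)}(\Psi_n)$ is injective.
\end{lemma}

\begin{proof}
Let $\cF$ be one of $\cS_n,\Psi_n,\Phi_n$. By perversity, its $!$-restriction to a stratum of complex dimension $d$ lies in degrees $\ge n-d$. The real rooted polynomials form a submanifold of real codimension $d$ in this stratum. Hence $E_{(n)}(\cF)$ lies in degrees $\ge n$.

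For $\cF=\cS_n$ or $\Psi_n$, we prove the opposite bound by induction on $n$. By \eqref{kunneth}, $E_\alpha(\cF)$ lies in degree $n$ when $\alpha$ has at least two parts. So the cohomology of $\cF$ on the complement of $\im^{-1}(C_{(n)})$ lies in degrees $\le n-2$. Next, $H^*(X_n,\cF)$ is the stalk at $t^n$. This point lies on a one dimensional stratum, so by perversity the stalk lies in degrees $\le n-1$. The long exact sequence of local cohomology now shows that $E_{(n)}(\cF)[1]$ lies in degrees $\le n-1$, as required.

Injectivity follows since $E_{(n)}(\Phi_n)$ vanishes in degree $n-1$.
\end{proof}

Define $A_n=E_{(n)}(\Psi_n)$ and $B_n=E_{(n)}(\cS_n)$, with $A_0=B_0=\kk$, and put
\[
B=\bigoplus_nB_n\ \subset\ A=\bigoplus_nA_n.
\]
For a compact interval $J\subset\RR$, let $X_n[J]$ be the closed set of polynomials all of whose roots have imaginary part in $J$. For $y\in J$, the image of $X_n[J]$ in $C_n$ is compact and star shaped about $(y,\ldots,y)$, and the cohomology sheaves of $\cG$ are constant on the open rays from this point. So enlarging supports gives an isomorphism $H^*_{X_n[\{y\}]}(X_n,\cF)\to H^*_{X_n[J]}(X_n,\cF)$. We use these isomorphisms to identify $A_n$ with $H^n_{X_n[J]}(X_n,\Psi_n)$ for every $J$.

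Now take intervals $J_1<J_2$ inside $J$. Factorization, followed by enlarging supports, gives a product
\[
A_p\otimes A_q=H^{p+q}_{X_p[J_1]\times X_q[J_2]}(X_{p+q},\Psi_{p+q})\longrightarrow H^{p+q}_{X_{p+q}[J]}(X_{p+q},\Psi_{p+q})=A_{p+q}.
\]
It does not depend on the intervals. It is associative, by Proposition \ref{factor}(1) applied to three intervals. Thus $A$ is a connected graded algebra, and $B$ is a subalgebra.

\begin{proposition}\label{bar}
There are isomorphisms, compatible with degree vectors and with $GL(W)^k$,
\[
H^j(X_n,\Psi_n)\cong\Tor^A_{n-j}(\kk,\kk)_n,\qquad H^j(X_n,\cS_n)\cong\Tor^B_{n-j}(\kk,\kk)_n.
\]
In particular, $\Tor^B_q(\kk,\kk)$ is concentrated in size $q$, where it equals $T_q$.
\end{proposition}

\begin{proof}
By Lemma \ref{pure}, the spectral sequence \eqref{cousin} for $\Psi_n$ is a single complex, with $A_{n_1}\otimes\cdots\otimes A_{n_m}$ in degree $n-m$. Equivalently, the Verdier dual of $\cG$ is a sheaf up to shift, and our complex is dual to the cellular complex computing its compactly supported cohomology.

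The codimension one faces of $C_\alpha$ are obtained by merging two adjacent parts $n_l,n_{l+1}$, and their incidence signs alternate with $l$. Let $y$ be a point of such a face. The corresponding map of costalks is given by enlarging supports from a nearby point of $C_\alpha$ to a small box around $y$. By Proposition \ref{factor}(1), this is the multiplication of the factors $A_{n_l}$ and $A_{n_{l+1}}$. So the complex is the size $n$ part of the reduced bar complex of $A$. The same argument applies to $B$, and the last claim follows from Lemma \ref{global}.
\end{proof}

We will also need a stabilization map. Let $\be$ be the degree vector of size one with $e_{i0}=1$ for all $i$. Note that $Q_{\ba+\be}=Q_\ba$. For $\ba$ of size $n$, consider the open set
\[
O=X_n(\{\im t<0\})\times X_1(\{\im t>0\})\subset X_{n+1}.
\]
Restrict to $O$, factorize, and project to the summand in which the second factor has degree vector $\be$. Since $\Psi_\be=\kk$, this defines a map
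\[
\sigma\colon H^j(X_{n+1},\Psi_{\ba+\be})\to H^j(X_n,\Psi_\ba).
\]
The analogous map $T_{\ba+\be}\to T_\ba$ for $\cS$ is an isomorphism, as it takes the constant function $1$ to itself. On the algebraic side, $A_\be$ is one dimensional. Let $M$ be the quotient of $A$ by the ideal $\bigoplus_{\bb\ne0,\be}A_\bb$, so that we have an exact sequence of left $A$-modules
\begin{equation}\label{ext}
0\to A_\be\to M\to\kk\to0.
\end{equation}

\begin{lemma}\label{stab}
\begin{enumerate}
\item We have $\sigma\circ\rho^*=\rho^*$ on $H^j(Q_\ba;\kk)$.
\item Under Proposition \ref{bar}, and up to a nonzero scalar, $\sigma$ is the connecting map for $\Tor^A(\kk,-)$ applied to \eqref{ext}.
\item $\Tor^B_q(\kk,M)$ is concentrated in size $q$, and each of its degree vectors $\bb$ has $b_{i0}=0$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $O$, the summand of $\cK_{\ba+\be}$ in which all the upper roots have colour $0$ is $\cK^w_\ba$, where $w$ is the twisting datum of the lower factor. The map to $Q_\ba$ ignores roots of colour $0$. So (1) follows from the fact that \eqref{fromQ} commutes with $\gamma$.

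The set $O$ is the preimage of $\{y_n<0<y_{n+1}\}\subset C_{n+1}$. This set meets exactly the faces whose last part is $1$, and meets each in a convex open subset. Thus on bar complexes $\sigma$ projects the last entry of $[x_1|\cdots|x_m]$ to $A_\be\cong\kk$ and removes it. Up to sign, this is the connecting map, which proves (2).

The same description holds for $B$. There the connecting maps are the isomorphisms $T_{\ba+\be}\to T_\ba$. So $\Tor^B_q(\kk,M)$ is the sum of those $T_\bb$ of size $q$ for which $\bb$ is not of the form $\ba+\be$, which proves (3).
\end{proof}

\section{The coproduct and freeness}

So far we have used only one direction in the plane. In this section, we use the other to show that $A$ is free over $B$, and deduce the bound on $\Tor^A$ which drives the proofs of our theorems.

Let $L$ and $R$ be the open left and right half planes. We take $\arg(t-z)\in(-\pi/2,\pi/2)$ for $(t,z)\in R\times L$, and $\arg(t-z)\in(-3\pi/2,-\pi/2)$ for $(t,z)\in L\times R$. There is an isotopy shrinking $\CC$ onto $L$ which preserves imaginary parts. Hence restriction identifies $A_p$ with the cohomology of $\Psi_p$ on $X_p(L)$ with supports in $X_p[J]$, and similarly for $R$. Restricting to $X_p(L)\times X_q(R)$ and factorizing therefore gives maps $A_{p+q}\to A_p\otimes A_q$, independent of $J$. We denote their sum by
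\[
\Delta\colon A\to A\otimes A,\qquad\Delta(x)=\sum x'\otimes x'',
\]
with $x',x''$ homogeneous. By construction $\Delta(B)\subset B\otimes B$. For $x\in A_n$, the components of $\Delta(x)$ in $A_n\otimes A_0$ and $A_0\otimes A_n$ are $x\otimes1$ and $1\otimes x$.

\begin{lemma}\label{bialg}
For $x,y\in A$ we have
\[
\Delta(xy)=\sum x'\,\widetilde{y'}\otimes x''y'',
\]
where $\widetilde{y'}$ is the image of $y'$ under a graded linear automorphism of $A$ depending only on the size of $x''$. If $x''$ has size $0$, then $\widetilde{y'}=y'$.
\end{lemma}

\begin{proof}
Represent $x$ and $y$ with supports in intervals $J_1<0<J_2$. Enlarging supports commutes with restriction to open sets. So we may compute $\Delta(xy)$ by first restricting the class $x\otimes y$ to $X_p(L)\times X_q(R)$, and then enlarging supports.

After this restriction, the support is a disjoint union of pieces, indexed by the numbers of roots in the four open quadrants. On each piece, factorize first into lower and upper half planes, and then into left and right. By the definition of $\Delta$, the class becomes the corresponding component of $\sum x'\otimes x''\otimes y'\otimes y''$. Here $x'$ is in the lower left quadrant, $x''$ in the lower right, $y'$ in the upper left and $y''$ in the upper right.

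To enlarge supports inside $L$ and $R$, we must instead factorize first into left and right. The two procedures use the same branch of $\log(t-z)$ on every ordered pair of quadrants, except when $t$ is in the upper left and $z$ in the lower right. By Proposition \ref{factor}, they differ by an automorphism of the factor containing $y'$, and by the Koszul sign for exchanging $x''$ and $y'$. Both are trivial if $x''$ has size $0$. Enlarging supports now multiplies the two left factors and the two right factors.
\end{proof}

Let $D=A/B_{>0}A$, with quotient map $\pi\colon A\to D$. Choose a linear section of $\pi$ which preserves degree vectors, and use it to regard $D$ as a subspace of $A$.

\begin{proposition}\label{free}
Multiplication $B\otimes D\to A$ is an isomorphism. We have $D_0=\kk$ and $D_1=0$. If $k=2$, then every degree vector $\bb$ of $D$ of size $m>0$ has $b_{i0}\le m-1$ for $i=1,2$.
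\end{proposition}

\begin{proof}
Surjectivity follows by induction on the size. For injectivity, let $x\in B$ and $y\in D$ be homogeneous. In Lemma \ref{bialg}, the terms with $x''$ of positive size have $x''y''\in B_{>0}A$. Hence
\[
(1\otimes\pi)\Delta(xy)=\sum xy'\otimes\pi(y'')=x\otimes y+(\text{terms whose second factor has smaller size than }y).
\]
So the composite $B\otimes D\to A\to A\otimes D$ is triangular with respect to the size of the second factor. Its diagonal part is induced by the inclusion $B\subset A$, and it is therefore injective. The remaining claims follow from Lemma \ref{perv}, since $A_\bb=B_\bb$ whenever $\Phi_\bb=0$.
\end{proof}

\begin{example}
In Example \ref{runex}, take $\kk=\QQ$. Since $B$ is generated by $B_1=A_1$, we have $D_2=A_2/A_1A_1=\Tor_1^A(\QQ,\QQ)_2$. By Proposition \ref{bar} and \eqref{schur}, this is $\Lambda^2W\otimes\Lambda^2W$. As predicted, the colour $0$ occurs at most once in each factor.
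\end{example}

Define right $A$-modules by
\[
N_0=\kk,\qquad N_{p+1}=\ker(N_p\otimes_BA\to N_p).
\]
The map $x\mapsto x\otimes1$ splits the surjection linearly, so $N_{p+1}\cong N_p\otimes_B(A/B)\cong N_p\otimes D_{>0}$ as graded vector spaces. Thus $N_p\cong(D_{>0})^{\otimes p}$.

\begin{corollary}\label{torbound}
Let $M'$ be either $\kk$ or the module $M$ of \eqref{ext}. Then $\Tor^A_{n-j}(\kk,M')_n$ has a finite filtration whose graded pieces are subquotients of the spaces
\[
(N_p)_{j+p}\otimes\Tor^B_{n-j-p}(\kk,M'),\qquad0\le p\le j.
\]
Every degree vector $\bb$ of $(N_p)_{j+p}$ satisfies $b_{i0}\le\kappa j$ for all $i$. The filtration respects degree vectors, and it respects $GL(W)^k$ if $M'=\kk$.
\end{corollary}

\begin{proof}
Since $A$ is a free left $B$-module, $\Tor^A(N_p\otimes_BA,M')=\Tor^B(N_p,M')$. We obtain exact sequences
\[
\Tor^B_q(N_p,M')\to\Tor^A_q(N_p,M')\to\Tor^A_{q-1}(N_{p+1},M').
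\]
So $\Tor^A_{n-j}(\kk,M')$ is filtered by subquotients of the groups $\Tor^B_{n-j-p}(N_p,M')$. Filtering $N_p$ by size, these are in turn filtered by subquotients of $N_p\otimes\Tor^B_{n-j-p}(\kk,M')$. The second factor is concentrated in size $n-j-p$, by Proposition \ref{bar} or Lemma \ref{stab}(3). So in total size $n$, the first factor has size $j+p$.

Since $D_1=0$, the space $(N_p)_{j+p}$ vanishes unless $j+p\ge2p$, that is, $p\le j$. Its degree vectors then satisfy $b_{i0}\le j+p\le2j$. If $k=2$, applying Proposition \ref{free} to each of the $p$ tensor factors gives $b_{i0}\le(j+p)-p=j$.
\end{proof}

\section{Comparing the Cohomology Rings}

We can now prove the theorems of the introduction, beginning with the two which feed into Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{depth}]
Take $\kk=\QQ$ and $\dim W\ge n$. By \eqref{schur} and Schur--Weyl duality, $(\lambda^1,\ldots,\lambda^k)$ occurs in $H^j(V_n;\QQ)$ if and only if the representation of $GL(W)^k$ with these highest weights occurs in $H^j(X_n,\Psi_n)$. By Proposition \ref{bar} and Corollary \ref{torbound}, it then occurs in
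\[
(N_p)_{j+p}\otimes(\Sym^{n-j-p}W)^{\otimes k}
\]
for some $p\le j$. The first factor is a polynomial representation. By Pieri's rule, $\lambda^i_1\ge n-j-p\ge n-2j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Let $\kk$ be any field. By Corollary \ref{torbound} and Lemma \ref{stab}(3), if $\bb$ has size $m$ and $b_{i0}>\kappa j$ for all $i$, then $\Tor^A_{m-j}(\kk,M)_\bb=0$. For $\ba$ of size $n$, Lemma \ref{stab}(2) gives an exact sequence
\[
\Tor^A_{(n+1)-j}(\kk,M)_{\ba+\be}\to H^j(V_{\ba+\be};\kk)\xrightarrow{\ \sigma\ }H^j(V_\ba;\kk)\to\Tor^A_{(n+1)-(j+1)}(\kk,M)_{\ba+\be}.
\]
Thus $\sigma$ is injective if all $a_{i0}\ge\kappa j$, and bijective if all $a_{i0}\ge\kappa(j+1)$. The same is then true of every iterate $\sigma^N\colon H^j(V_{\ba+N\be};\kk)\to H^j(V_\ba;\kk)$.

We claim that $\rho\colon V_{\ba+N\be}\to Q_\ba$ is a homotopy equivalence for large $N$. At a point of $Q_\ba$, put $g_i=f_{i1}\cdots f_{ir}$, and let $d=\sum_i\deg g_i$. The $g_i$ are pairwise coprime. So there is a unique polynomial $h$ of degree less than $d$ with $h\equiv c_i\pmod{g_i}$ for all $i$, and it varies continuously. If $n+N\ge d$, the fibre of $\rho$ consists of the polynomials $f=h+g\,g_1\cdots g_k$ with $g\in X_{n+N-d}$. Hence $V_{\ba+N\be}\cong Q_\ba\times X_{n+N-d}$, proving the claim.

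By Lemma \ref{stab}(1), $\rho^*\colon H^j(Q_\ba;\kk)\to H^j(V_\ba;\kk)$ is therefore injective, respectively bijective, in the same ranges as $\sigma$. Equivalently, the relative cohomology of $\rho$ vanishes in every degree $j$ with $\kappa j\le\min_ia_{i0}$. This holds for every field, and the relative integral homology groups are finitely generated. So they vanish in the same degrees, which is the assertion of the theorem.
\end{proof}

\begin{example}
For the twin prime variety of Example \ref{runex}, the surjectivity range in Theorem \ref{integral} cannot be improved. Take $r=1$, $a_{10}=a_{20}=b\ge1$ and $n>2b$. Then $Q_\ba$ is the space $\mathrm{Rat}_{n-b}$ of coprime pairs of monic polynomials of degree $n-b$. Exchanging the two colours in the claim above shows that $V_\ba\simeq\mathrm{Rat}_b$. By \cite{CCMM}, $\mathrm{Rat}_b$ has the homology of the braid group on $2b$ strands. By Fuks's computation \cite{Fuk}, $H_{b+1}(\mathrm{Rat}_b;\FF_2)$ has smaller dimension than $H_{b+1}(\mathrm{Rat}_{n-b};\FF_2)$. So $\rho$ has nonzero relative homology in degree $b+1$.
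\end{example}

From now on, all cohomology has rational coefficients.

\begin{proof}[Proof of Theorem \ref{main}]
We will compare the two sides after taking invariants under a Young subgroup. Theorem \ref{integral} computes these invariants, and Theorem \ref{depth} shows that no information is lost by taking them. Fix $(n,j)$ in the stable range.

\textbf{Step 1: Invariants of Young subgroups}

Let $\bm=(m_1,\ldots,m_k)$ with all $m_i\le2j$. Let $G_{n,\bm}=\prod_iS_{n-m_i}$ be the subgroup fixing the vertices $(i,a)$ with $a\le m_i$. Then $V_n/G_{n,\bm}=V_\ba$, where $a_{i0}=n-m_i$, $a_{il}=1$ for $1\le l\le m_i$, and the other entries are zero. For this degree vector, $Q_\ba=P_\bm$. Since $n-m_i\ge\kappa(j+1)$, Theorem \ref{integral} shows that pullback is an isomorphism
\begin{equation}\label{inv}
H^s(P_\bm)\cong H^s(V_n)^{G_{n,\bm}}\qquad(s\le j).
\end{equation}

\textbf{Step 2: The traces vanish on $V_n$}

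Consider a trace \eqref{trace} of degree $s\le j$. After renumbering, we may assume that $\{v_1,\ldots,v_s\}$ is the vertex set of some $P_\bm$, with $m_i=0$ and $1\le m_1+\cdots+m_k\le s$. The trace is invariant under $G_{n,\bm}$. By \eqref{inv}, its restriction to $V_n$ comes from $H^s(P_\bm)$. This group is zero, as the arrangement defining $P_\bm$ has rank less than $s$. Writing $\overline H=(H^*(P_n)/I_n)^j$, we obtain a map $\overline H\to H^j(V_n)$.

\textbf{Step 3: Surjectivity}

For the rest of the proof, let $\bm=(2j,\ldots,2j)$ and $G=G_{n,\bm}$. By the branching rule, the representation $(\lambda^1,\ldots,\lambda^k)$ has nonzero $G$-invariants if and only if all $\lambda_1^i\ge n-2j$. By Theorem \ref{depth}, this holds for every constituent of $H^j(V_n)$. On the other hand, by \eqref{inv}, the cokernel of $\overline H\to H^j(V_n)$ has no $G$-invariants. So the cokernel is zero.

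\textbf{Step 4: Injectivity}

We first show that $H^j(P_\bm)\to\overline H^G$ is surjective. The target is spanned by the $G$-averages of monomials $\eta$ in the $\omega_{v,v'}$. Call a vertex $(i,a)$ \emph{free} if $a>2j$. We induct on the number of free vertices occurring in $\eta$. If there are none, then $\eta$ comes from $P_\bm$.

Otherwise, choose a free vertex of $\eta$, say in part $i$, and let $\eta_a$ be the result of replacing it by $(i,a)$. The sum $\sum_{a=1}^n\eta_a$ is a multiple of a trace, so it vanishes in $\overline H$. If $(i,a)$ is free and distinct from the other vertices of $\eta$, then $\eta_a$ has the same $G$-average as $\eta$. There is at least one such $a$. For every other $a$, the monomial $\eta_a$ has fewer free vertices. This completes the induction.

The composite $H^j(P_\bm)\to\overline H^G\to H^j(V_n)^G$ is bijective by \eqref{inv}, so the second map is injective. Thus the kernel of $\overline H\to H^j(V_n)$ has no $G$-invariants. But a monomial of degree $j$ involves at most $j$ vertices of each part, so it is fixed by a conjugate of $G$. Hence every constituent of $\overline H$ has nonzero $G$-invariants, and the kernel is zero.
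\end{proof}

\begin{proof}[Proof of Corollary \ref{repstab}]
By Theorem \ref{main}, $H^j(V_n)$ is spanned by classes fixed by conjugates of $(S_{n-j})^k$. So we may write $H^j(V_n)=\bigoplus_\nu\nu[n]^{\oplus d'_\nu}$, with all $|\nu^i|\le j$.

Let $\bm$ have all $m_i\le j$. Write $\Ind_\bm\nu$ for the representation of $\prod_iS_{m_i}$ induced from the product of $\nu$ with the trivial representation of $\prod_iS_{m_i-|\nu^i|}$. We take it to be zero if some $m_i<|\nu^i|$. Since $n\ge2j$, Pieri's rule gives $\nu[n]^{G_{n,\bm}}\cong\Ind_\bm\nu$. Hence $H^j(P_\bm)\cong\bigoplus_\nu(\Ind_\bm\nu)^{\oplus d'_\nu}$ by \eqref{inv}.

On the other hand, by Brieskorn's lemma \cite{OT}, $H^j(P_\bm)$ is a direct sum over the flats of rank $j$, and the set of vertices occurring in a nonzero monomial depends only on its flat. Grouping flats according to this set gives
\begin{equation}\label{brieskorn}
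H^j(P_\bm)\cong\bigoplus_\nu(\Ind_\bm\nu)^{\oplus d^j_\nu},
\end{equation}
and this holds for every $\bm$. Comparing the two expressions, induction on $m_1+\cdots+m_k$ gives $d'_\nu=d^j_\nu$.
\end{proof}

\section{Stable cohomology and the singular series}

We now compute the traces $\chi_j$. Corollary \ref{repstab} reduces this to a question about the arrangement complements $P_\bm$, which we answer by a twisted point count in the manner of \cite{CEF}.

\begin{proof}[Proof of Corollary \ref{singular}]
The trace of an $n$-cycle on an irreducible representation of $S_n$ is $(-1)^m$ for the hook $(n-m,1^m)$, and is zero for all other partitions. Let $d^j_\bm$ and $h^j_\bm$ be the multiplicities of the sign character of $\prod_iS_{m_i}$ in $\Theta^j_\bm$ and $H^j(P_\bm)$, and put $|\bm|=\sum_im_i$. By Corollary \ref{repstab},
\begin{equation}\label{chi}
\chi_j=\sum_\bm(-1)^{|\bm|}d^j_\bm,
\end{equation}
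which is independent of $n$. The sign character occurs in $\Ind_\bm\nu$ exactly when each $\nu^i$ is $(1^{m_i})$ or $(1^{m_i-1})$, and it then occurs once. So by \eqref{brieskorn}, with variables $x=(x_1,\ldots,x_k)$,
\begin{equation}\label{hd}
\sum_{j,\bm}h^j_\bm(-u)^j(-x)^\bm=\prod_{i=1}^k(1-x_i)\sum_{j,\bm}d^j_\bm(-u)^j(-x)^\bm.
\end{equation}

The arrangement defining $P_\bm$ has the same intersection lattice over every field. By \cite{Leh}, the $\ell$-adic cohomology of its complement over $\overline\FF_q$ is the same Orlik--Solomon algebra, with Frobenius acting by $q^j$ in degree $j$. For $\tau\in\prod_iS_{m_i}$, the trace formula and Poincar\'e duality give
\[
\#\{z\in P_\bm(\overline\FF_q):\mathrm{Frob}_q(z)=\tau z\}=\sum_j(-1)^jq^{|\bm|-j}\operatorname{tr}(\tau\mid H^j(P_\bm)).
\]
Average this against the sign character. On the left, group the points according to the pairwise coprime monic polynomials $g_i=\prod_a(t-z_{ia})\in\FF_q[t]$. A tuple $(g_i)$ contributes $0$ unless each $g_i$ is squarefree. In that case it contributes the sign of Frobenius on the roots, which is $(-1)^{|\bm|}\prod_i\mu(g_i)$, for $\mu$ the M\"obius function. Hence, at $u=1/q$, the left side of \eqref{hd} equals
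\[
\sum_{(g_i)\text{ pairwise coprime}}\ \prod_i\mu(g_i)(ux_i)^{\deg g_i}=\prod_{d\ge1}\Big(1-u^d\sum_ix_i^d\Big)^{\pi_d(1/u)}.
\]
The Euler product for the zeta function of $\FF_q[t]$ gives $1-x_i=\prod_d(1-u^dx_i^d)^{\pi_d(1/u)}$. Therefore
\[
\sum_{j,\bm}d^j_\bm(-u)^j(-x)^\bm=\prod_{d\ge1}\left(\frac{1-u^d\sum_ix_i^d}{\prod_i(1-u^dx_i^d)}\right)^{\pi_d(1/u)}.
\]

The fraction is $1+O(u^{2d})$ and $\pi_d$ has degree $d$, so the $d$-th factor is $1+O(u^d)$. On both sides, the coefficient of each $x^\bm$ is thus a polynomial in $u$. These polynomials agree at $1/q$ for every prime power $q$, so they are equal. On both sides, the coefficient of each $u^j$ is a polynomial in $x$. We may therefore set all $x_i=1$, and \eqref{chi} gives the stated identity. Finally, on any closed disc of radius less than $1/k$, the logarithm of the $d$-th factor is holomorphic and uniformly $O(|u|^d)$. This gives the convergence.
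\end{proof}

\begin{example}
We return to the twin prime variety of Example \ref{runex}. Write $[\nu]$ for the representation of $S_n$ with partition $(n-|\nu|,\nu)$. A monomial of degree one is a single edge, so
\[
H^1(V_n)=[1]\boxtimes[1]\qquad(n\ge4).
\]
A monomial of degree two is either a path or a pair of disjoint edges. This gives
\[
H^2(V_n)=\big(([1]\oplus[2])\boxtimes[1,1]\big)\oplus\big([1,1]\boxtimes([1]\oplus[2])\big)\qquad(n\ge7).
\]
Hence $\chi_0=1$, $\chi_1=1$ and $\chi_2=-2$. This matches the expansion $1-u-2u^2-\cdots$ of the twin prime constant computed in \cite{BS}.
\end{example}

\begin{remark}
Segal's theorem \cite{Seg} on spaces of coprime polynomials holds for homotopy groups as well as homology. Our argument is homological, and we do not know whether the map $\rho$ of Theorem \ref{integral} is highly connected. We also do not know the optimal stable range in Theorem \ref{main}.
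\end{remark}

\begin{thebibliography}{MPPRW}

\bibitem[BFS]{BFS} R. Bezrukavnikov, M. Finkelberg and V. Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[BS]{BS} L. Bary-Soroker and J. Stix, \emph{Cubic twin prime polynomials are counted by a modular form}, arXiv:1711.05564.

\bibitem[CCMM]{CCMM} F. R. Cohen, R. L. Cohen, B. M. Mann and R. J. Milgram, \emph{The topology of rational functions and divisors of surfaces}, Acta Math. \textbf{166} (1991).

\bibitem[CEF]{CEF} T. Church, J. S. Ellenberg and B. Farb, \emph{Representation stability in cohomology and asymptotics for families of varieties over finite fields}, Contemp. Math. \textbf{620} (2014).

\bibitem[Dim]{Dim} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[Ell]{Ell} J. S. Ellenberg, \emph{Geometric analytic number theory}, lectures at the Arizona Winter School, 2014.

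\bibitem[ETW]{ETW} J. S. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[Fuk]{Fuk} D. B. Fuks, \emph{Cohomology of the braid group mod 2}, Funct. Anal. Appl. \textbf{4} (1970).

\bibitem[GKRW]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[GS]{GS} O. Gorodetsky and W. Sawin, \emph{Correlation of arithmetic functions over $\FF_q[T]$}, arXiv:1811.04834.

\bibitem[Gue]{Gue} M. A. Guest, \emph{The topology of the space of rational curves on a toric variety}, Acta Math. \textbf{174} (1995).

\bibitem[GWX]{GWX} H. Gou, V. Y. Wang and M. W. Xu, \emph{Landau's problems through ratios of $L$-functions}, arXiv:2611.18825.

\bibitem[Kal]{Kal} S. Kallel, \emph{Particle spaces on manifolds and generalized Poincar\'e dualities}, arXiv:math/9810067.

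\bibitem[KapS]{KapS} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[KasS]{KasS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Leh]{Leh} G. I. Lehrer, \emph{The $\ell$-adic cohomology of hyperplane complements}, Bull. London Math. Soc. \textbf{24} (1992).

\bibitem[Lev]{Lev} N. Levinson, \emph{Transformation of an analytic function of several variables to a canonical form}, Duke Math. J. \textbf{28} (1961).

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965).

\bibitem[MPPRW]{MPPRW} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Saw]{Saw} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021).

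\bibitem[Seg]{Seg} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979).

\bibitem[SS]{SS} W. Sawin and M. Shusterman, \emph{On the Chowla and twin primes conjectures over $\FF_q[T]$}, Ann. of Math. \textbf{196} (2022).

\end{thebibliography}

\end{document}
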